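\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Examples}[Definition]{Examples}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Bier}{\mathrm{Bier}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}

\begin{document}

\title{A non-polytopal Bier sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write down a simplicial complex whose Bier sphere is not the boundary of a convex polytope, and also a centrally symmetric example. Such spheres were known to exist by counting, and it was an open problem to exhibit one.

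In the opposite direction, we show that complexes defined by the spectral radius of a non-negative matrix have polytopal Bier spheres. This class contains all threshold complexes and all flag complexes.

Combining the two methods, we prove that the number of polytopal Bier spheres over a set with $n$ elements is $2^{(1+o(1))n^3}$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Bier's construction and the Steinitz problem}
Thomas Bier \cite{Bier} attached a simplicial sphere $\Bier(K)$ to every simplicial complex $K$ on an $n$-element set, other than the full simplex. It is the deleted join of $K$ with its Alexander dual. It has dimension $n-2$ and at most $2n$ vertices. A simplicial sphere is called \emph{polytopal} if it is isomorphic to the boundary complex of a convex polytope. The following is known about this property for Bier spheres.

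\begin{enumerate}
\item Bj\"orner, Paffenholz, Sj\"ostrand, and Ziegler \cite{BPSZ} proved that all Bier spheres are shellable.
\item The number of Bier spheres is doubly exponential in $n$. By the work of Goodman and Pollack \cite{GP} and Alon \cite{Alon}, there are only $2^{O(n^3)}$ types of polytopes with at most $2n$ vertices. Thus, \emph{almost all} Bier spheres are non-polytopal, see \cite{BPSZ} and \cite[Section 5.6]{Matousek}.
\item Nevertheless, the Bier spheres that have been decided individually are polytopal:
\begin{enumerate}
\item Jevti\'c, Timotijevi\'c, and \v{Z}ivaljevi\'c \cite{JTZ} realised the Bier spheres of threshold complexes.
\item Holleben and Yang \cite{HY} realised all Bier spheres with at most $12$ vertices, see also \cite{TZJ} for earlier work on small cases.
\end{enumerate}
\end{enumerate}

This leaves the problem of finding an explicit Bier sphere that is not polytopal, which is recorded as open in \cite[Section 5]{HY}. Limonchenko and Vavpeti\v{c} \cite[Problem 5.6]{LV} pose the same problem for the larger class of spheres introduced by Murai \cite{Murai}.

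\subsection{An explicit example}
Our first result solves both problems. Let $Y$ be a set with $13$ elements and let $\calH$ be the set of its $1716$ subsets with $7$ elements. We adjoin to $Y$ one new element $x_H$ for each $H\in\calH$.

\begin{Theorem}[Theorem \ref{thm: example}]
\label{thm: example intro}
Let $U$ be the simplicial complex on these $1729$ elements whose minimal non-faces are
\begin{enumerate}
\item the sets $H\cup\{x_H\}$ with $H\in\calH$, and
\item the subsets of $Y$ with $8$ elements.
\end{enumerate}
Then, $\Bier(U)$ is not polytopal.
\end{Theorem}

One further element yields a centrally symmetric example, see Corollary \ref{cor: symmetric}. The proof has two ingredients.

\begin{enumerate}
\item A realisation of $\Bier(K)$ gives a real $n\times n$ matrix whose principal minors change sign along the boundary of $K$, see Proposition \ref{prop: signs}. As in \cite{Alon,GP}, such sign patterns can be counted by means of real algebraic geometry.
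\item Links in $\Bier(U)$ are again Bier spheres, and we have arranged for there to be more of them over $Y$ than there are sign patterns. Bounding a single Boolean function by counting its subfunctions is an idea from complexity theory, which is due to Ne\v{c}iporuk \cite{Neciporuk}.
\end{enumerate}

The sphere $\Bier(U)$ has $3458$ vertices and is far from the smallest example. The proof shows that almost all members of an explicit family of its links, each with $26$ vertices, are non-polytopal. It does not single out any one of these links.

\subsection{Spectral complexes}
Next, we turn to positive results. Let $N$ be a square matrix with non-negative real entries, whose rows and columns are indexed by a finite set $E$. For $A\subseteq E$, we write $\rho(N_A)$ for the spectral radius of the principal submatrix indexed by $A$, and we set
$$
K(N)\,:=\,\{A\subseteq E\;|\;\rho(N_A)<1\}.
$$

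\begin{Theorem}[Theorem \ref{thm: spectral}]
\label{thm: spectral intro}
If $\rho(N)\geq1$, then $\Bier(K(N))$ is polytopal.
\end{Theorem}

Matrices of rank one give back the theorem on threshold complexes from \cite{JTZ}. Adjacency matrices give the following.

\begin{Corollary}
The Bier sphere of every flag complex, other than the full simplex, is polytopal.
\end{Corollary}

\subsection{The number of polytopal Bier spheres}
By Zuev's theorem \cite{Zuev}, threshold complexes account for $2^{(1+o(1))n^2}$ polytopal Bier spheres, whereas the upper bound recalled above is $2^{O(n^3)}$. We close this gap and determine the constant in the exponent.

\begin{Theorem}[Theorem \ref{thm: count}]
\label{thm: count intro}
The number of complexes on an $n$-element set with polytopal Bier sphere is
$$
2^{(1+o(1))\,n^3}.
$$
The same formula holds for the number of isomorphism classes of these spheres.
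\end{Theorem}

The lower bound is already attained by complexes of the form $K(N)$. Its proof uses the asymptotic count of quadratic threshold functions due to Baldi and Vershynin \cite{BV}. Finally, we show in Corollary \ref{cor: non-local} that polytopality of Bier spheres cannot be tested on links of bounded dimension.

\subsection{Organisation of this article}

\begin{enumerate}
\item[-] Section \ref{sec: Bier} describes the facets, ridges, and links of a Bier sphere.
\item[-] Section \ref{sec: minors} attaches a matrix to a polytopal Bier sphere.
\item[-] Section \ref{sec: example} contains the non-polytopal examples. Its main result is Theorem \ref{thm: example}.
\item[-] Section \ref{sec: spectral} constructs a polytope for every spectral complex.
\item[-] Section \ref{sec: counting} proves the asymptotic formula and its consequence for links.
\end{enumerate}

\section{Bier spheres}
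\label{sec: Bier}

This section fixes the notation and collects the elementary combinatorics of Bier spheres that will be needed later on.

\subsection{Facets and ridges}
Let $E$ be a finite set with $n\geq2$ elements. By a \emph{complex on $E$}, we mean a family $K$ of subsets of $E$ that is closed under taking subsets and that satisfies $\emptyset\in K$ and $E\notin K$. Singletons are not required to lie in $K$. Let $\overline{E}=\{\overline{j}\;|\;j\in E\}$ be a disjoint copy of $E$. We abbreviate $A\cup\{i\}$ to $A\cup i$.

\begin{Definition}
The \emph{Bier sphere} of $K$ is the simplicial complex
$$
\Bier(K)\,:=\,\left\{A\cup\overline{B}\;\middle|\;A,B\subseteq E,\;\; A\cap B=\emptyset,\;\; A\in K,\;\; E\setminus B\notin K\right\}.
$$
A \emph{crossing} of $K$ is a pair $(A,i)$ with $A\in K$, $i\in E$, and $A\cup i\notin K$. The sets $A$ and $A\cup i$ are its \emph{ends}.
\end{Definition}

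This complex is a sphere of dimension $n-2$, see \cite{Bier} or \cite[Section 5.6]{Matousek}. The elements of $E\cup\overline{E}$ will be called \emph{labels}. Some of them may fail to be vertices of $\Bier(K)$.

\begin{Lemma}
\label{lem: facets}
Let $K$ be a complex on $E$.
\begin{enumerate}
\item The facets of $\Bier(K)$ are the sets
$$
F(A,i)\,:=\,A\cup\overline{E\setminus(A\cup i)},
$$
where $(A,i)$ is a crossing. The crossings determine $K$.
\item Let $A\cup\overline{B}$ be a ridge, so that $E\setminus(A\cup B)$ consists of two elements $i,j$. The facets containing this ridge correspond to the crossings with both ends in the \emph{square}
$$
\{A,\;A\cup i,\;A\cup j,\;A\cup i\cup j\}.
$$
There are exactly two of them. One has $A\cup i$ as an end and the other one has $A\cup j$ as an end.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $A\cup\overline{B}$ be a face. A saturated chain of subsets from $A$ to $E\setminus B$ starts in $K$ and ends outside of $K$. It thus passes through a crossing $(A',i)$, and $F(A',i)$ contains the given face. All the sets $F(A',i)$ are faces with $n-1$ elements, so they are the facets. Every maximal member of $K$ is the lower end of a crossing, which proves Claim (1).

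In the situation of Claim (2), we have $A\in K$ and $A\cup i\cup j\notin K$. The inclusion $A\cup\overline{B}\subseteq F(A',l)$ means that $A\subseteq A'$ and $A'\cup l\subseteq A\cup i\cup j$. Hence, the crossings in question lie on one of the two saturated chains from $A$ to $A\cup i\cup j$, and each chain passes through exactly one crossing.
\end{proof}

\subsection{Links}
Let $A_0\cup\overline{B}_0$ be a face of $\Bier(K)$ and assume that $E':=E\setminus(A_0\cup B_0)$ has at least two elements. Then,
$$
K'\,:=\,\{A\subseteq E'\;|\;A\cup A_0\in K\}
$$
is a complex on $E'$, which we call a \emph{minor} of $K$.

\begin{Lemma}
\label{lem: links}
The link of $A_0\cup\overline{B}_0$ in $\Bier(K)$ is $\Bier(K')$. In particular, if $\Bier(K)$ is polytopal, then so is $\Bier(K')$.
\end{Lemma}

\begin{proof}
No face contains both $j$ and $\overline{j}$. Thus, the link consists of those $A\cup\overline{B}$ with disjoint $A,B\subseteq E'$ for which $A\cup A_0\in K$ and $(E'\setminus B)\cup A_0\notin K$. This is the definition of $\Bier(K')$. Links in the boundary of a simplicial polytope are the boundaries of iterated vertex figures, see \cite[Section 2.1]{Ziegler}.
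\end{proof}

\section{Principal minors}
\label{sec: minors}

In this section, we derive a necessary condition for polytopality, which involves only $n^2$ real parameters.

\subsection{The sign rule}
If $Z$ is a matrix with rows and columns indexed by $E$ and if $A\subseteq E$, then $Z_A$ denotes the corresponding principal submatrix. We set $\det Z_\emptyset:=1$.

\begin{Proposition}
\label{prop: signs}
Let $K$ be a complex on $E$ such that $\Bier(K)$ is polytopal. Then, there exist a real $E\times E$ matrix $Z$, none of whose principal minors vanishes, and a sign $\varepsilon\in\{\pm1\}$, such that
\begin{equation}
\label{eq: sign rule}
\varepsilon\cdot\det Z_A\,>\,0\,>\,\varepsilon\cdot\det Z_{A\cup i}
\end{equation}
for every crossing $(A,i)$ of $K$.
\end{Proposition}

\begin{proof}
We may assume $E=\{1,\ldots,n\}$. Realise $\Bier(K)$ as the boundary of a polytope in the affine hyperplane $\RR^{n-1}\times\{1\}$ of $\RR^n$. Let $u_j$ and $v_j$ be the points with labels $j$ and $\overline{j}$, respectively. To a label that is not a vertex, we assign an interior point of the polytope. These $2n$ vectors have the following property:
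\begin{enumerate}
\item[$(\ast)$] For every facet of $\Bier(K)$, its $n-1$ vectors span a hyperplane, and the other $n+1$ vectors lie strictly on one side of it.
\end{enumerate}
For $A\subseteq E$, let $d(A)$ be the determinant of the matrix whose $j$-th column is $u_j$ if $j\in A$ and $v_j$ otherwise. Property $(\ast)$ is an open condition on the vectors. After a small perturbation, we may thus assume that all $d(A)$ are non-zero. In particular, the $v_j$ form a basis, and after a linear change of coordinates, it is the standard basis. If $Z$ is the matrix with columns $-u_1,\ldots,-u_n$, then
$$
\det Z_A\,=\,(-1)^{|A|}\,d(A).
$$

Let $(A,i)$ be a crossing. Varying the $i$-th column in the definition of $d(A)$ gives a linear form that vanishes on the vectors of $F(A,i)$. Its values on $v_i$ and $u_i$ are $d(A)$ and $d(A\cup i)$. These have the same sign by $(\ast)$, whence
$$
s(A,i)\,:=\,\sgn\det Z_A\,=\,-\,\sgn\det Z_{A\cup i}.
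$$

It remains to show that $s(A,i)$ is independent of the crossing. The facets of a polytope are connected through ridges. So, it suffices to compare the two crossings of a square $\{A,A\cup i,A\cup j,A\cup i\cup j\}$ as in Lemma \ref{lem: facets}. If neither of $A\cup i$ and $A\cup j$ lies in $K$, then the two crossings have the same lower end. If both lie in $K$, then they have the same upper end. In these two cases, there is nothing to prove.

By symmetry, we are left with the case $A\cup i\in K$ and $A\cup j\notin K$, where the crossings are $(A\cup i,j)$ and $(A,j)$. For $y,z\in\RR^n$, let $[y,z]$ be the determinant obtained from $d(A)$ by placing $y$ in the $i$-th and $z$ in the $j$-th column. The linear forms $[u_i,-]$ and $[v_i,-]$ vanish on the vectors of $F(A\cup i,j)$ and $F(A,j)$, respectively. Applying $(\ast)$ to both facets, we find
$$
\sgn\,[u_i,v_j]\,=\,\sgn\,[u_i,v_i]\,=\,-\,\sgn\,[v_i,u_i]\,=\,-\,\sgn\,[v_i,v_j].
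$$
Thus, $d(A\cup i)$ and $d(A)$ have opposite signs, which means $s(A\cup i,j)=s(A,j)$.
\end{proof}

\subsection{Sign patterns}
We will count the possible signs in \eqref{eq: sign rule} using the following result \cite[Theorem 3]{Warren}.

\begin{Theorem}[Warren]
\label{thm: Warren}
Let $f_1,\ldots,f_D$ be real polynomials of degree at most $\delta$ in $q$ variables, where $D\geq q$ and $\delta\geq1$. Then, the number of vectors in $\{\pm1\}^D$ of the form $(\sgn f_1(z),\ldots,\sgn f_D(z))$ with $z\in\RR^q$ is at most
$$
\left(\frac{4e\,\delta\,D}{q}\right)^q.
$$
\end{Theorem}

\section{The non-polytopal examples}
\label{sec: example}

We now prove Theorem \ref{thm: example intro}. We first study a family of spheres with $26$ vertices and then find all of them as links in one Bier sphere.

\subsection{A family over thirteen elements}
Let $Y$ be a set with $13$ elements and let $\calH$ be the set of its subsets with $7$ elements, so that $|\calH|=1716$. Every subfamily $\calF\subseteq\calH$ defines a complex
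$$
K_\calF\,:=\,\{A\subseteq Y\;|\;|A|\leq6\}\,\cup\,\calF
$$
on $Y$. Its Bier sphere has dimension $11$ and $26$ vertices.

\begin{Proposition}
\label{prop: thirteen}
Among the $2^{1716}$ families $\calF\subseteq\calH$, there are fewer than $2^{1691}$ for which $\Bier(K_\calF)$ is polytopal.
\end{Proposition}

\begin{proof}
Every $H\in\calH$ is an end of a crossing of $K_\calF$. Indeed, if $H\in\calF$, then $(H,i)$ is a crossing for all $i\notin H$. If $H\notin\calF$, then $(H\setminus i,i)$ is a crossing for all $i\in H$. Assume that $\Bier(K_\calF)$ is polytopal, and let $Z$ and $\varepsilon$ be as in Proposition \ref{prop: signs}. Then, \eqref{eq: sign rule} gives
$$
\calF\,=\,\{H\in\calH\;|\;\varepsilon\cdot\det Z_H>0\}.
$$
The minors $\det Z_H$ are $1716$ polynomials of degree $7$ in the $169$ entries of $Z$. Since
$$
\frac{4e\cdot7\cdot1716}{169}\,<\,\frac{11\cdot7\cdot1716}{169}\,<\,782\,<\,2^{10},
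$$
they have fewer than $2^{1690}$ sign patterns by Theorem \ref{thm: Warren}. The choice of $\varepsilon$ contributes another factor of $2$.
\end{proof}

\begin{Remark}
Together with \cite{HY}, this shows that the smallest number of vertices of a non-polytopal Bier sphere lies between $13$ and $26$.
\end{Remark}

\subsection{The complex $U$}
We set $E:=Y\cup\{x_H\;|\;H\in\calH\}$, where the $x_H$ are new and pairwise distinct elements. Let $U$ be the complex on $E$ that consists of the subsets that contain neither a set of the form $H\cup\{x_H\}$ nor $8$ elements of $Y$. All labels are vertices of $\Bier(U)$, which is thus a sphere of dimension $1727$ with $3458$ vertices.

\begin{Theorem}
\label{thm: example}
The sphere $\Bier(U)$ is not polytopal.
\end{Theorem}

\begin{proof}
Given $\calF\subseteq\calH$, we set
$$
A_0\,:=\,\{x_H\;|\;H\notin\calF\}\mbox{\qquad and\qquad}B_0\,:=\,\{x_H\;|\;H\in\calF\}.
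$$
We have $A_0\in U$, and we have $E\setminus B_0\notin U$ because this set contains $Y$. Hence, $A_0\cup\overline{B}_0$ is a face of $\Bier(U)$, and the associated minor is a complex on $Y$. For $A\subseteq Y$, the set $A\cup A_0$ lies in $U$ if and only if $|A|\leq6$, or $A\in\calH$ and $x_A\notin A_0$. The minor is therefore $K_\calF$.

If $\Bier(U)$ were polytopal, then Lemma \ref{lem: links} would show that $\Bier(K_\calF)$ is polytopal for every $\calF$. This contradicts Proposition \ref{prop: thirteen}.
\end{proof}

\subsection{Central symmetry}
A simplicial complex is \emph{centrally symmetric} if it has a simplicial involution that maps no non-empty face to itself. We adjoin one more element $\ast$ to $E$ and set
$$
U^+\,:=\,U\,\cup\,\{A\cup\ast\;|\;A\subseteq E,\;\;E\setminus A\notin U\}.
$$

\begin{Corollary}
\label{cor: symmetric}
The family $U^+$ is a complex on $E\cup\ast$, and its Bier sphere is centrally symmetric and not polytopal.
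\end{Corollary}

\begin{proof}
A subset of $E$ that is not in $U$ contains at least $7$ of the $13$ elements of $Y$, so any two such subsets meet. Thus, $E\setminus A\notin U$ implies $A\in U$, from which it follows that $U^+$ is a complex. By construction, a subset of $E\cup\ast$ lies in $U^+$ if and only if its complement does not. Hence, $\Bier(U^+)$ consists of all $A\cup\overline{B}$ with disjoint $A,B\in U^+$, and $j\leftrightarrow\overline{j}$ is the desired involution. The link of $\overline{\ast}$ is $\Bier(U)$, and we conclude by Lemma \ref{lem: links} and Theorem \ref{thm: example}.
\end{proof}

\section{Spectral complexes}
\label{sec: spectral}

In this section, we construct realisations. They come from the theorem of Perron and Frobenius, for which we refer to \cite[Chapter 2]{BP}.

\subsection{Non-negative matrices}
We call a real matrix or vector \emph{positive} (resp.\ \emph{non-negative}) if all its entries are. Let $N$ be a non-negative $E\times E$ matrix. The spectral radius $\rho(N_A)$ is monotone in $A$, where we set $\rho(N_\emptyset):=0$. Thus, if $\rho(N)\geq1$, then
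$$
K(N)\,:=\,\{A\subseteq E\;|\;\rho(N_A)<1\}
$$
is a complex on $E$.

\begin{Definition}
A complex of the form $K(N)$ is called \emph{spectral}.
\end{Definition}

\begin{Examples}
\label{ex: spectral}
\quad
\begin{enumerate}
\item Given positive weights $w_j$, we set $N_{ij}:=w_j$. Then, $\rho(N_A)=\sum_{j\in A}w_j$, and the complexes obtained in this way are the \emph{threshold complexes}.
\item Let $N$ be the adjacency matrix of a directed graph on $E$ that contains a directed cycle. If $A$ contains no directed cycle, then $N_A$ is nilpotent, and otherwise, $\rho(N_A)\geq1$. So, $K(N)$ is the complex of acyclic sets of vertices.
\item As a special case of (2), we may join $i$ and $j$ in both directions whenever $\{i,j\}$ is a minimal non-face of a given flag complex. This shows that flag complexes are spectral.
\end{enumerate}
\end{Examples}

\begin{Lemma}
\label{lem: Perron}
Let $M$ be a positive square matrix and let $a$ be a positive vector. If $Ma=a$, then $\rho(M)=1$. If $Ma-a$ is non-zero and non-negative (resp.\ non-positive), then $\rho(M)>1$ (resp.\ $\rho(M)<1$).
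\end{Lemma}

\begin{proof}
There is a positive vector $y$ with $y^tM=\rho(M)y^t$, and then we have $y^t(Ma-a)=(\rho(M)-1)\,y^ta$.
\end{proof}

Assume that $N$ is positive, that $\rho(N_A)<1$, and that $i\notin A$. Then, $I-N_A$ is invertible with inverse $\sum_{l\geq0}N_A^l$. Writing $N_{S,T}$ for the submatrix with rows $S$ and columns $T$, we define a vector $a^{A,i}\in\RR^E$ by
$$
a^{A,i}_i\,:=\,1,\qquad a^{A,i}_A\,:=\,(I-N_A)^{-1}N_{A,i},\qquad a^{A,i}_j\,:=\,0\mbox{\quad for }j\notin A\cup i,
$$
and a real number
$$
R(A,i)\,:=\,N_{ii}+N_{i,A}\,(I-N_A)^{-1}N_{A,i}.
$$

\begin{Lemma}
\label{lem: return}
In this situation, the vector $a:=a^{A,i}$ is positive on $A\cup i$, and it spans the space of solutions of
$$
a_j=0\mbox{\quad for }j\notin A\cup i,\qquad (Na-a)_j=0\mbox{\quad for }j\in A.
$$
Moreover, $(Na-a)_i=R(A,i)-1$, and this number has the same sign as $\rho(N_{A\cup i})-1$.
\end{Lemma}

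\begin{proof}
The equations for $j\in A$ read $(I-N_A)a_A=N_{A,i}\,a_i$, which gives all assertions but the last. The last one is Lemma \ref{lem: Perron} for $M=N_{A\cup i}$.
\end{proof}

\subsection{The polytope}
The inequalities that define our polytope come in complementary pairs, in the manner of a linear complementarity problem \cite{CPS}.

\begin{Theorem}
\label{thm: spectral}
The Bier sphere of a spectral complex is polytopal.
\end{Theorem}

\begin{proof}
Let $K=K(N)$. Adding $\eta>0$ to all entries of $N$ increases $\rho(N_A)$ strictly for every $A\neq\emptyset$, and it does not change $K$ if $\eta$ is small. We may therefore assume that $N$ is positive and that $\rho(N_A)\neq1$ for all $A$. We set
$$
P\,:=\,\Bigl\{a\in\RR^E\;\Big|\;a\geq0,\quad Na-a\geq0,\quad\sum\nolimits_ja_j=1\Bigr\}.
$$
We give the inequality $(Na-a)_j\geq0$ the label $j$ and the inequality $a_j\geq0$ the label $\overline{j}$.

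Let $a\in P$ and let $A\cup\overline{B}$ be the set of labels of those inequalities that are equalities at $a$. We claim that this set is a face of $\Bier(K)$. The set $S:=E\setminus B$ is the support of $a$, and in particular, it is not empty. For $j\in B$, we have $(Na-a)_j=(Na)_j>0$, which shows $A\subseteq S$. The vector $N_Sa_S-a_S$ is non-negative, and it is non-zero because $\rho(N_S)\neq1$. Hence, $A\neq S$, and Lemma \ref{lem: Perron} gives $S\notin K$. If $A\neq\emptyset$, then
$$
N_Aa_A-a_A\,=\,-\,N_{A,S\setminus A}\;a_{S\setminus A}
$$
has negative entries, and Lemma \ref{lem: Perron} gives $A\in K$. This proves the claim.

Conversely, let $(A,i)$ be a crossing of $K$ and let $a$ be the multiple of $a^{A,i}$ with coordinate sum $1$. By Lemma \ref{lem: return}, we have $(Na-a)_i>0$, and for $j\notin A\cup i$, we have $(Na-a)_j=(Na)_j>0$. Thus, $a$ lies in $P$, and the inequalities that are equalities at $a$ are exactly those with labels in $F(A,i)$. Again by Lemma \ref{lem: return}, these $n-1$ equalities have $a$ as their only solution on the hyperplane $\sum_ja_j=1$. So, $a$ is a vertex, near which $P$ coincides with a simplicial cone of dimension $n-1$ whose facets are labelled by $F(A,i)$.

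At an arbitrary vertex of $P$, at least $n-1$ of the inequalities are equalities. By the claim, their labels form a facet of $\Bier(K)$, so the vertex is one of those just constructed. We conclude that $P$ is a simple polytope of dimension $n-1$, that its facets correspond to the vertices of $\Bier(K)$, and that its vertices correspond to the facets of $\Bier(K)$, with matching incidences. Hence, $\Bier(K)$ is the boundary complex of the polytope dual to $P$.
\end{proof}

\section{Counting polytopal Bier spheres}
\label{sec: counting}

Let $p(n)$ be the number of complexes on $\{1,\ldots,n\}$ whose Bier sphere is polytopal. In this section, we bound $p(n)$ from above using Section \ref{sec: minors} and from below using Section \ref{sec: spectral}.

\subsection{The upper bound}
The rule \eqref{eq: sign rule} says nothing about sets that are not ends of crossings. However, it still allows us to recover the complex.

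\begin{Proposition}
\label{prop: upper}
If $n\geq12$, then $p(n)\leq2^{n^3}$.
\end{Proposition}

\begin{proof}
Let $K$ and $K'$ be complexes with polytopal Bier spheres, and let $(Z,\varepsilon)$ and $(Z',\varepsilon')$ be as in Proposition \ref{prop: signs}. Assume that $K$ and $K'$ have a crossing in common and that $\det Z_A$ and $\det Z'_A$ have the same sign for all $A$. We claim that $K=K'$.

The common crossing shows $\varepsilon=\varepsilon'$. Consider a ridge that is contained in a common facet of the two spheres, and consider its square $\{A,A\cup i,A\cup j,A\cup i\cup j\}$. Both complexes contain $A$ and neither contains $A\cup i\cup j$. By Lemma \ref{lem: facets}, the sets $A\cup i$ and $A\cup j$ are ends of crossings of $K$, and also of $K'$. Thus, \eqref{eq: sign rule} decides in the same way for both complexes whether they contain these sets. It follows that the second facet through this ridge is also a common one. As the facets of either sphere are connected through ridges, the two complexes have the same crossings, and the claim follows.

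There are $n2^{n-1}$ pairs $(A,i)$ with $i\notin A$. The non-empty principal minors are $2^n-1\geq n^2$ polynomials of degree at most $n$ in $n^2$ variables. Theorem \ref{thm: Warren} now yields
$$
p(n)\,\leq\,n2^{n-1}\left(\frac{4e\,n\,2^n}{n^2}\right)^{n^2}\,=\,2^{n^3}\cdot n2^{n-1}\left(\frac{4e}{n}\right)^{n^2}.
$$
For $n\geq12$, we have $(4e/n)^n\leq0.91^{12}<1/3$ and $n2^{n-1}<3^n$.
\end{proof}

\subsection{The lower bound}
A \emph{quadratic threshold function} in $m$ variables is a function $\{0,1\}^m\to\{\pm1\}$ of the form $\sgn\,q$, where $q$ is a real polynomial of degree at most $2$ without zeros on $\{0,1\}^m$. Let $T(m)$ be the number of these functions. The following is the quadratic case of the main theorem of \cite{BV}.

\begin{Theorem}[Baldi--Vershynin]
\label{thm: BV}
We have $\log_2T(m)=(1+o(1))\,m^3/2$.
\end{Theorem}

A quadratic polynomial has only about half as many coefficients as a square matrix has entries. To reach the upper bound, we will store two independent quadratic polynomials in a single matrix.

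\begin{Proposition}
\label{prop: lower}
Set $L:=\lceil\log_2n\rceil$ and $m:=n-L-4$, and assume $m\geq1$. Then, there are at least $T(m)^2$ spectral complexes on a set with $n$ elements.
\end{Proposition}

\begin{proof}
We take $E=V\cup\{s_1,s_2\}$, where $V$ is the disjoint union
$$
V\,=\,X\,\cup\,\{o,o'\}\,\cup\,\{c_0,\ldots,c_{L-1}\}\mbox{\qquad with\qquad}|X|=m.
$$
We define weights on $V$ by $w_{c_l}:=2^l$ and by $w_j:=1$ for all other $j$, and we write $w(A):=\sum_{j\in A}w_j$. We identify $\{0,1\}^m$ with the set of subsets $x\subseteq X$. Since $m<2^L$, we can define
$$
A(x)\,:=\,x\,\cup\,\{o,o'\}\,\cup\,\{c_l\;|\;2^l\mbox{ occurs in the binary expansion of }m-|x|\}.
$$
All these sets have the same weight $W:=m+2$, and we have $w(V)>W$.

Let $q_1$ and $q_2$ be polynomials of degree at most $2$ without zeros on $\{0,1\}^m$. It suffices to find a positive matrix $N$ with $E\notin K(N)$, such that
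\begin{equation}
\label{eq: encoding}
A(x)\cup s_r\,\in\,K(N)\quad\Longleftrightarrow\quad q_r(x)<0
\end{equation}
for all $x\subseteq X$ and $r=1,2$.

We may assume that $q_1$ and $q_2$ are multilinear. We attach the constant term of $q_r$ to the pair $\{o,o'\}$, its linear coefficients to the pairs $\{o,j\}$ with $j\in X$, its quadratic coefficients to the pairs inside $X$, and zero to all other pairs. This defines numbers $\gamma_r(i,j)$, indexed by the unordered pairs of distinct elements of $V$, such that
$$
\gamma_r(A)\,:=\,\sum_{\{i,j\}\subseteq A}\gamma_r(i,j)\mbox{\qquad satisfies\qquad}\gamma_r(A(x))\,=\,q_r(x).
$$

Next, we set $t_{1,j}:=1$ for all $j\in V$, and we choose pairwise distinct positive numbers $t_{2,j}$. Given $\eta>0$, we define a $V\times V$ matrix $G$ by $G_{ii}:=w_i^2$ and, for each pair $\{i,j\}$, by the two linear equations
$$
\frac{t_{r,j}}{t_{r,i}}\,G_{ij}+\frac{t_{r,i}}{t_{r,j}}\,G_{ji}\,=\,2w_iw_j+\eta\,\gamma_r(i,j),\qquad r=1,2.
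$$
They have a unique solution because $t_{2,i}\neq t_{2,j}$. For $\eta=0$, the solution is
$$
G_{ij}\,=\,\frac{2\,w_iw_j\,t_{2,i}}{t_{2,i}+t_{2,j}}\,>\,0.
$$
We can thus fix an $\eta>0$ for which $G$ is positive. For all $A\subseteq V$ and $r=1,2$, we then have
\begin{equation}
\label{eq: two forms}
\sum_{i,j\in A}\frac{t_{r,j}}{t_{r,i}}\,G_{ij}\,=\,w(A)^2+\eta\,\gamma_r(A).
\end{equation}

Finally, given $\delta>0$, we set $\kappa:=W+\delta W^2$ and define a positive matrix $N$ by
$$
N_{ij}:=\delta\,\frac{G_{ij}}{w_i},\qquad N_{s_ri}:=\frac{w_i}{\kappa\,t_{r,i}},\qquad N_{js_r}:=t_{r,j},\qquad N_{s_rs_{r'}}:=\delta^2,
$$
where $i,j\in V$ and $r,r'\in\{1,2\}$. As $\delta\to0$, we have $N_V=O(\delta)$. Hence, every $A\subseteq V$ satisfies $\rho(N_A)<1$ and $(I-N_A)^{-1}=I+N_A+O(\delta^2)$. Using \eqref{eq: two forms}, we obtain
$$
\kappa\cdot R(A,s_r)\,=\,w(A)+\delta\left(w(A)^2+\eta\,\gamma_r(A)\right)+O(\delta^2).
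$$
For $A=A(x)$, this becomes
$$
\kappa\cdot\left(R(A(x),s_r)-1\right)\,=\,\delta\,\eta\,q_r(x)+O(\delta^2).
$$
There are only finitely many $x$, so Lemma \ref{lem: return} gives \eqref{eq: encoding} once $\delta$ is small enough. For $A=V$, we find that $R(V,s_1)$ tends to $w(V)/W>1$. Thus, we also have $E\notin K(N)$ for small $\delta$.
\end{proof}

\begin{Theorem}
\label{thm: count}
We have
$$
\log_2p(n)\,=\,(1+o(1))\,n^3.
$$
This remains true if only spectral complexes are counted, and if their Bier spheres, or all polytopal Bier spheres over $n$ elements, are counted up to isomorphism.
\end{Theorem}

\begin{proof}
The upper bound is Proposition \ref{prop: upper}. In Proposition \ref{prop: lower}, we have $m=(1+o(1))n$. So, there are at least $2^{(1+o(1))n^3}$ spectral complexes by Theorem \ref{thm: BV}, and their Bier spheres are polytopal by Theorem \ref{thm: spectral}.

By Lemma \ref{lem: facets}, distinct complexes have distinct Bier spheres as families of subsets of $E\cup\overline{E}$. An isomorphism class contains at most $(2n)!$ such families, and $\log_2(2n)!=O(n\log n)$.
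\end{proof}

\subsection{Links of bounded dimension}
Sturmfels \cite{Sturmfels} showed that polytopality of spheres admits no local characterisation. Our count gives a statement of this kind within the class of Bier spheres.

\begin{Corollary}
\label{cor: non-local}
For every $m\geq2$, there exists a non-polytopal Bier sphere, all of whose links of dimension between $0$ and $m-2$ are polytopal. In particular, the complexes with polytopal Bier sphere cannot be characterised by finitely many excluded minors.
\end{Corollary}

\begin{proof}
Let $|E|=n$ and $k:=\lfloor n/2\rfloor$. Choose a maximal family $\calC$ of $k$-element subsets of $E$, such that the symmetric difference of any two distinct members has more than $m$ elements. By maximality, we have $|\calC|\geq\binom{n}{k}/(n+1)^m$, which exceeds $n^3$ if $n$ is large. By Proposition \ref{prop: upper}, there is then a subfamily $\calF\subseteq\calC$ for which
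$$
K\,:=\,\{A\subseteq E\;|\;|A|<k\}\,\cup\,\calF
$$
has a non-polytopal Bier sphere.

Let $K'$ be a minor of $K$ on a set $E'$ with at most $m$ elements. For some $k'\geq0$, it consists of all subsets of $E'$ with fewer than $k'$ elements, together with at most one subset $H$ with $k'$ elements. If there is no such $H$, then $K'$ is a threshold complex with equal weights. Otherwise, we give the elements of $H$ the weight $1$ and the other elements the weight $1+\eta$, where $0<\eta<1/(k'+1)$. Then, $K'$ consists of the sets of weight less than $k'+\eta/2$, and after rescaling, it is again a threshold complex. In both cases, $\Bier(K')$ is polytopal by Examples \ref{ex: spectral} and Theorem \ref{thm: spectral}. By Lemma \ref{lem: links}, these spheres are the links in question.
\end{proof}

\end{document}
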